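\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\gain}[1]{\lambda\langle #1\rangle}

\title{Discrepancy, Variance, and Envy in\\ Partitions into Matroid Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to logarithmic factors, how evenly a partition of a
matroid into bases can divide many sets at once.  For every matroid whose
ground set consists of $k$ disjoint bases of size $r$, and any
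polynomially many subsets, we compute a partition into bases that divides
every subset equally up to an error $O(\sqrt r\log^2 r)$.  An error of
order $\sqrt r$ is unavoidable.  Earlier equitability theorems for
arbitrary matroids cover one weight function or two disjoint sets.
Our proof adapts an argument of Harks (2026) for congestion games:
imbalance between two bases produces cycles in their exchange graph, and
optimality produces a small set meeting all these cycles.
We obtain two results on fair division under an arbitrary matroid
constraint, with every good allocated.  Any $n$ agents with additive
valuations admit an allocation that is $(1-\varepsilon)$-envy-free up to
$\widetilde O(n/\varepsilon^2)$ goods.  Maximum Nash welfare is always
$1/3$-envy-free up to one good, whereas the factor $1/2$ known for
base-orderable matroids fails in general.
\end{abstract}

\section{Introduction}
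\label{sec:introduction}

Suppose that the ground set of a matroid can be partitioned into $k$ bases.
There are then usually many such partitions, and one would like to choose
one whose parts resemble each other.  The question appears in the
decomposition of graphs into spanning trees (Fekete and
Szab\'o~\cite{FS11}) and in the division of goods among agents whose
bundles must be independent (Biswas and Barman~\cite{BB18,BB19}).

We study two versions of it: dividing several sets equally, and limiting
envy between agents with different valuations.
Akrami, Liu, Raj, and V\'egh~\cite{ALRV26} proved the equitability
conjecture of Fekete and Szab\'o: any one set can be divided among the
bases so that the counts differ by at most one.  They also treated two
disjoint sets.  B\'erczi, Liu, Reis, and Tarnawski~\cite{BLRT26} extended
the first result to one nonnegative weight function, with error at most
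the largest weight.  To our knowledge, no bound sublinear in the rank was
known for arbitrary matroids and three sets.

Fair division meets the same barrier.  It is open whether all goods can be
allocated, subject to a matroid constraint, so that the result is envy-free
up to one good (EF1); see Suksompong~\cite{Suk21}.  Cookson, Ebadian, and
Shah~\cite{CES25} showed that maximum Nash welfare is $1/2$-EF1 when goods
may be left unallocated.  When all goods must be allocated, their theorem
covers base-orderable matroids and leaves the general case open.

Our approach comes from the proximity analysis of Harks~\cite{Harks26} for
polymatroid congestion games.  That analysis has three steps:
\begin{enumerate}
\item An imbalance between two bases yields an exchange that is feasible in
      both and has prescribed support.
\item The two exchange matchings form directed cycles.
\item Optimality forces every such cycle to meet a small exceptional set,
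      which bounds the imbalance.
\end{enumerate}
We apply these steps to two parts of a partition that is locally optimal
for a quadratic potential.  Three difficulties arise.

\emph{First, useful exchanges may be large.}
The partitions into two bases are the common bases of a matroid and its
dual.  For two unrelated matroids no sublinear bound holds: an even cycle
has only two perfect matchings.  For a matroid and its dual, there may
still be no single swap with the required support
(Proposition~\ref{prop:example}).  We therefore use directed cycles of
every length (Section~\ref{sec:exchange}).

\emph{Second, optimality does not identify exceptional elements.}
A cycle pointing in the right direction may fail to improve the potential
because it overshoots.  Thus optimality says only that such cycles are
long.  We read their lengths as a \emph{fractional} hitting set and round
it by a theorem of Seymour~\cite{Sey95}.

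\emph{Third, real weights provide no gap.}
A cycle whose elements have almost equal weights gains almost nothing.  We
give each element a length inversely proportional to the distance of its
weight from a threshold.  The Cauchy--Schwarz inequality then compares gain
with overshoot, and integration over thresholds loses only logarithmic
factors (Section~\ref{sec:imbalance}).

\subsection{Our Results and Techniques}

Write $r\ge1$ for the rank and $k\ge2$ for the number of bases.  No
representation of the matroid is needed, and no element may be omitted.

\paragraph{Simultaneous equitability.}
Our main result nearly matches the guarantee of a random assignment that
ignores the matroid.

\begin{theorem*}[see Corollary~\ref{cor:sets} and Proposition~\ref{prop:lower}]
For any sets $S_1,\ldots,S_N$ with $2\le N\le2^{\sqrt r}$, a partition into
bases $B_1,\ldots,B_k$ with
\[
 \max_{i,j}\bigl||B_i\cap S_j|-|S_j|/k\bigr|
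 =O\bigl(\sqrt{r\ln N}\,\ln^{3/2}(2r)\bigr)
\]
can be computed in polynomial time.  For $k=2$ and $N=r$ a power of two,
the left side can be at least $\sqrt r/2$ for every partition.
\end{theorem*}

The underlying statement, Theorem~\ref{thm:vectors}, allows vector weights
and replaces $r$ by the average weight of a part.  The same method controls
second moments of all weight functions at once.

\begin{theorem*}[see Theorem~\ref{thm:variance}]
There is a random partition into bases such that, for every $w\in\R^E$,
\[
 \mathbb E\sum_{i=1}^k\bigl(w(B_i)-w(E)/k\bigr)^2
 =O\bigl(\ln^3(2r)\bigr)\,\|w\|_2^2 .
\]
\end{theorem*}

\paragraph{Envy under arbitrary matroid constraints.}
The next two guarantees do not depend on the number of goods.

\begin{theorem*}[see Theorem~\ref{thm:envy}]
For $n$ agents with additive valuations and $0<\varepsilon<1$, a complete
allocation that is $(1-\varepsilon)$-envy-free up to
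$O(n\varepsilon^{-2}\ln^4(2n/\varepsilon))$ goods can be computed in
polynomial time.
\end{theorem*}

\begin{theorem*}[see Theorem~\ref{thm:nash} and Proposition~\ref{prop:example}]
Every complete allocation of maximum Nash welfare is $1/3$-EF1, and the
factor tends to $1/2$ as goods become small.  There is an instance with two
agents and twelve goods in which no such allocation is $1/2$-EF1.
\end{theorem*}

These results determine the worst-case discrepancy of polynomially many
sets up to logarithmic factors, and they answer the question about Nash
welfare in the negative.  They do not give a bound independent of $r$ for a
fixed number of sets, and they do not prove that exact EF1 allocations
exist.

\subsection{Further Related Work}

The exchange with prescribed support is due to Greene~\cite{Gre74}.
Harks~\cite{Harks26} derived a quantitative form from a theorem of Oki and
Schwarcz~\cite{OS25} and combined it with cycle hitting.  His count uses
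copies of a resource with identical neighborhoods, a structure that is
absent here.

Spencer~\cite{Spe85} determined the discrepancy of $N$ sets on $N$ points
without a matroid constraint.  Chekuri, Vondr\'ak, and Zenklusen obtained
concentration for rounding to one basis~\cite{CVZ10} and, after scaling
down by $1-\varepsilon$, to a common independent set of two
matroids~\cite{CVZ11}.  Applied to partitions, the latter leaves a fraction
of the elements unassigned.  Matroid-constrained discrepancy is also
studied in~\cite{BLRT26}.

Caragiannis et al.~\cite{CKM19} proved that maximum Nash welfare is EF1 in
the unconstrained setting.  Biswas and Barman~\cite{BB18} found EF1
allocations for partition matroids, and Dror, Feldman, and
Segal-Halevi~\cite{DFS23} treated further special cases.  Our passage from
discrepancy to envy, which balances each agent's most valuable goods
separately, follows Manurangsi and Suksompong~\cite{MS22}.

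\subsection{Organization}

Section~\ref{sec:model} fixes the setting.  Section~\ref{sec:exchange}
relates exchanges to directed cycles, and Section~\ref{sec:imbalance}
proves the imbalance bound on which the main results rest.
Section~\ref{sec:balanced} treats discrepancy and second moments, and
Section~\ref{sec:envy} treats fair division.  Section~\ref{sec:open} lists
what remains open.

\section{Partitions into Bases and Fair Allocations}
\label{sec:model}

\subsection{Partitions and exchanges}

Throughout, $\mathcal M$ is a matroid of rank $r$ whose ground set $E$ is
the disjoint union of $k$ bases.  A \emph{partition} always means a
partition $(B_1,\ldots,B_k)$ of $E$ into bases.  For a scalar or vector
valued function $w$ on $E$, put $w(X)=\sum_{e\in X}w(e)$.

Let $A,B$ be disjoint bases.  A set $X\subseteq A\cup B$ is an
\emph{exchange} if $A\triangle X$ and $B\triangle X$ are both bases.  In
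that case $|X\cap A|=|X\cap B|$, and $(A\cup B)\setminus X$ is an exchange
as well.  For $\lambda\in\R^{A\cup B}$, the \emph{gain} of $X$ is
\[
 \gain X:=\lambda(X\cap B)-\lambda(X\cap A).
\]
We call $X$ \emph{monotone} if $\lambda_a<\lambda_b$ for all $a\in X\cap A$
and $b\in X\cap B$.

Polynomial time means polynomially many independence queries and operations
on real numbers: arithmetic, comparisons, and powers.  An initial partition
is found by the algorithm of Edmonds~\cite{Edm65}.  The symbols
$C,C_0,C_1,\ldots$ and all implied constants are absolute.

\subsection{Allocations, envy, and Nash welfare}

There are $n\ge2$ agents with additive valuations $v_i:E\to\R_{\ge0}$.  A
\emph{complete allocation} divides all goods into $n$ independent sets
$B_1,\ldots,B_n$, and we assume that one exists.  We may suppose that every
bundle is a basis.  Indeed, add $nr-|E|$ coloops of value zero and truncate
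the resulting matroid to rank $r$.  Its partitions into $n$ bases restrict
to exactly the complete allocations of the original goods.

An allocation is \emph{$\alpha$-envy-free up to $c$ goods}, or
$\alpha$-EF$c$, if for all $i,j$ there is $T\subseteq B_j$ with $|T|\le c$
and
\[
 v_i(B_i)\ge\alpha\,v_i(B_j\setminus T).
\]
A complete allocation has \emph{maximum Nash welfare} if, among complete
allocations, it maximizes first the number of agents with positive utility
and then the product of the positive utilities.

\section{Exchange Properties}
\label{sec:exchange}

Fix disjoint bases $A,B$.  Their \emph{exchange graph} $D$ has vertex set
$A\cup B$.  For $a\in A$ and $b\in B$, it has the arc $a\to b$ if $A-a+b$
is a basis, and the arc $b\to a$ if $B-b+a$ is a basis.  All cycles are
directed.

\subsection{Exchanges and cycles}

We use two classical facts about a basis $A$ and a set $A'$ of the same
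size; see Schrijver~\cite[Chapter~39]{Sch03}.  Join $a\in A\setminus A'$ to
$b\in A'\setminus A$ when $A-a+b$ is a basis.  If $A'$ is a basis, this
bipartite graph has a perfect matching (Brualdi).  If it has exactly one
perfect matching, then $A'$ is a basis (Krogdahl).

\begin{lemma}[Cycles and exchanges]
\label{lem:cycles}
Every nonempty exchange contains the vertex set of a cycle of $D$.  The
vertex set of every cycle of $D$ contains a nonempty exchange, which can be
found in polynomial time.
\end{lemma}

\begin{proof}
If $X$ is a nonempty exchange, the first fact applied to $A$ and to $B$
gives every vertex of $X$ an outgoing arc within $X$.  Hence $D[X]$ has a
cycle.

Conversely, take a cycle with the fewest vertices inside the given vertex
set, and let $X$ be its vertex set.  Any further arc of $D[X]$ would close
a shorter cycle.  The arcs of $D[X]$ leaving $X\cap A$ therefore form a
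single perfect matching, as do those leaving $X\cap B$.  By the second
fact, $X$ is an exchange.
\end{proof}

\subsection{Hitting all cycles}

\begin{theorem}[Exchanges with prescribed support]
\label{thm:greene}
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item For every $V\subseteq B$ there is $U\subseteq A$ such that $U\cup V$
      is an exchange \textnormal{(Greene~\cite{Gre73})}.
\item If $Y\subseteq A$, $Z\subseteq B$, and $|Y|+|Z|>r$, then $Y\cup Z$
      contains a nonempty exchange \textnormal{(Greene~\cite{Gre74})}.
\end{enumerate}
\end{theorem}

Part (ii) also follows from \cite[Corollary~3.3]{Harks26} with
$S=(A\setminus Y)\cup Z$.  Applying it after deleting vertices turns
imbalance into a lower bound on hitting sets.

\begin{lemma}[Imbalance forces a large hitting set]
\label{lem:hitting}
Let $Y\subseteq A$ and $Z\subseteq B$.  Every vertex set meeting all cycles
of $D[Y\cup Z]$ has at least $|Y|+|Z|-r$ elements.
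\end{lemma}

\begin{proof}
If $|F|<|Y|+|Z|-r$, then $|Y\setminus F|+|Z\setminus F|>r$.
Theorem~\ref{thm:greene}(ii) and Lemma~\ref{lem:cycles} give a cycle of
$D[Y\cup Z]$ that avoids $F$.
\end{proof}

For upper bounds we round fractional hitting sets.  Seymour~\cite{Sey95}
proved that a digraph whose fractional cycle packing number is at most
$\tau\ge1$ has $O(\tau\log\tau\log\log\tau)$ vertices meeting all cycles.
By linear programming duality, this implies the following weaker statement.
If $\tau<1$, its hypothesis makes the digraph acyclic.

\begin{theorem}[Seymour]
\label{thm:seymour}
Let $x$ be a nonnegative function on the vertices of a digraph, with total
sum at most $\tau$ and with sum at least one on every cycle.  Then some set
of at most $C_0\,\tau\ln^2(3+\tau)$ vertices meets all cycles.
\end{theorem}

\section{Imbalance Analysis}
\label{sec:imbalance}

In our applications, $\lambda$ describes the first-order change of a
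potential and $\kappa\,\ell(X)^2$ bounds the second-order change caused by
an exchange $X$.  The next lemma says that the first-order term wins for
some exchange unless $\lambda$ is nearly balanced.

\begin{lemma}[Imbalance bound]
\label{lem:imbalance}
Let $A,B$ be disjoint bases and $0<\kappa\le1$.  For $e\in A\cup B$, let
$0<\ell_e\le1$ and $|\lambda_e|\le\ell_e$.  Put
\[
 s:=2+\sum_{e\in A\cup B}\ell_e^2,\qquad L:=2+\ell(A\cup B).
\]
A polynomial-time procedure either returns a monotone exchange $X$ with
$\gain X>\kappa\,\ell(X)^2$ or fails.  If it fails, then
\begin{equation}
\label{eq:imbalance}
 \lambda(B)-\lambda(A)
 \le C_1\kappa\sum_{e\in A\cup B}\ell_e^2\ln^3\frac{s}{\kappa\ell_e^2}
 \le C_2\,\kappa L\ln^3\frac L\kappa .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Thresholds.}
Consider $\theta\in(-1,1)$ different from zero and from all $\lambda_e$.
Define
\[
 Y_\theta:=\{a\in A:\lambda_a<\theta\},\qquad
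 Z_\theta:=\{b\in B:\lambda_b>\theta\},\qquad
 \delta_\theta:=|Y_\theta|+|Z_\theta|-r.
\]
Thus $\delta_\theta$ is the number of elements of $B$ above $\theta$ minus
the number of elements of $A$ above $\theta$.  As $|A|=|B|$,
\begin{equation}
\label{eq:layers}
 \lambda(B)-\lambda(A)=\int_{-1}^1\delta_\theta\,d\theta .
\end{equation}
If $\theta$ lies below or above all values of $\lambda$, then
$\delta_\theta=0$.

\emph{Short cycles give the required exchange.}
For any $\theta$ different from all $\lambda_e$, give $e$ the length
\[
 z_\theta(e):=\frac{\kappa\ell_e^2}{|\lambda_e-\theta|}.
\]
A nonempty exchange $X\subseteq Y_\theta\cup Z_\theta$ is monotone.  It has
equally many elements in $A$ and $B$, so
$\gain X=\sum_{e\in X}|\lambda_e-\theta|>0$.  The Cauchy--Schwarz
inequality gives
\begin{equation}
\label{eq:cs}
 \kappa\,\ell(X)^2\le z_\theta(X)\,\gain X .
\end{equation}
The procedure examines each midpoint $\theta_0$ between two consecutive
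distinct values of $\lambda$.  It computes a cycle of minimum
$z_{\theta_0}$-length in $D[Y_{\theta_0}\cup Z_{\theta_0}]$, if there is a
cycle.  If this length is less than one, it returns an exchange inside the
cycle, supplied by Lemma~\ref{lem:cycles}.  By \eqref{eq:cs}, that exchange
has the stated property.  Assume from now on that the procedure fails.

\emph{A fractional hitting set.}
Let $\theta$ lie between two consecutive values of $\lambda$, with midpoint
$\theta_0$.  The two thresholds define the same sets $Y$ and $Z$.  Moreover,
$|\theta-\theta_0|\le|\lambda_e-\theta_0|$ for every $e$, whence
$z_{\theta_0}\le2z_\theta$.  Consequently
\[
 x_\theta(e):=\min\{1,2z_\theta(e)\}
\]
has sum at least one on every cycle of $D[Y_\theta\cup Z_\theta]$.  Put
$\tau_\theta:=x_\theta(A\cup B)$.  Lemma~\ref{lem:hitting} and
Theorem~\ref{thm:seymour} yield
\begin{equation}
\label{eq:delta}
 \delta_\theta\le C_0\,\tau_\theta\ln^2(3+\tau_\theta).
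\end{equation}
This also holds for the remaining thresholds, where $\delta_\theta=0$.

\emph{Bounding the logarithm.}
At most $4s/\theta^2$ elements satisfy $\ell_e>|\theta|/2$, and each
contributes at most one to $\tau_\theta$.  Every other element has
$|\lambda_e-\theta|\ge|\theta|/2$ and contributes at most
$4\ell_e^2/|\theta|$.  Hence $\tau_\theta\le8s/\theta^2$.  Since $s\ge2$,
we obtain $3+\tau_\theta\le10s/\theta^2$.  By \eqref{eq:layers} and
\eqref{eq:delta},
\begin{equation}
\label{eq:sum}
 \lambda(B)-\lambda(A)\le C_0\sum_e I_e,\qquad
 I_e:=\int_{-1}^1x_\theta(e)\ln^2\frac{10s}{\theta^2}\,d\theta .
\end{equation}

\emph{Integrating.}
Fix $e$, and put $\alpha:=\kappa\ell_e^2\le1$ and
$c:=\ln(10s/\alpha^2)\ge\ln20$.  The range $|\theta|\le\alpha$ contributes
to $I_e$ at most
\[
 2\alpha\int_0^1\bigl(c+2\ln(1/t)\bigr)^2dt
 =2\alpha(c^2+4c+8)\le8\alpha c^2 .
\]
In the remaining range the logarithm is at most $c$, and
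$|\lambda_e-\theta|\le2$.  That range contributes at most
\[
 2c^2\int_0^2\min\{1,2\alpha/t\}\,dt
 =4\alpha c^2\bigl(1+\ln(1/\alpha)\bigr).
\]
Since $s/\alpha\ge2$, we conclude that $I_e=O(\alpha\ln^3(s/\alpha))$.
With \eqref{eq:sum}, this proves the first inequality in
\eqref{eq:imbalance}.

For the second, use $s\le L$ and $L/\kappa\ge2$.  The function
$t\ln^3(1/t)$ is bounded on $(0,1]$, so
\[
 \ell_e^2\ln^3\frac{s}{\kappa\ell_e^2}
 \le\ell_e^2\Bigl(\ln\frac L\kappa+2\ln\frac1{\ell_e}\Bigr)^3
 =O\Bigl(\ell_e\ln^3\frac L\kappa\Bigr).
\]
Summing over $e$ finishes the proof.
\end{proof}

\section{Balanced Partitions}
\label{sec:balanced}

\subsection{Discrepancy}

For $p\ge2$ and $y\in\R^N$, let $J(y)$ be the gradient of
$\frac12\|\cdot\|_p^2$ at $y$.  It satisfies
$\langle J(y),y\rangle=\|y\|_p^2$, and its dual norm is $\|y\|_p$.  We use
the standard smoothness inequality
\begin{equation}
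\label{eq:smooth}
 \|y+z\|_p^2\le\|y\|_p^2+2\langle J(y),z\rangle+(p-1)\|z\|_p^2 ;
\end{equation}
see D\"umbgen et al.~\cite{DGVW10}.

\begin{theorem}[Balancing vectors]
\label{thm:vectors}
Let $p\ge2$, let $W:E\to\R^N$ satisfy $\|W(e)\|_p\le1$ for all $e$, and let
\[
 \Lambda\ge p^2+\frac1k\sum_{e\in E}\|W(e)\|_p .
\]
A partition with
\[
 \max_i\|W(B_i)-W(E)/k\|_p\le C\sqrt{p\Lambda}\,\ln^{3/2}\Lambda
\]
can be computed in polynomial time.
\end{theorem}

\begin{proof}
\emph{The potential.}
Put $\ell_e:=\max\{\|W(e)\|_p,1/|E|\}$, so that $\ell(E)/k\le\Lambda$.  We
balance $\ell$ along with $W$ by setting
$W'(e):=\frac12(W(e),\ell_e)\in\R^{N+1}$.  Then $\|W'(e)\|_p\le\ell_e$.
For a partition, define
\[
 y_i:=W'(B_i)-W'(E)/k,\qquad
 \sigma:=\max_i\|y_i\|_p,\qquad
 \Phi:=\sum_i\|y_i\|_p^2 .
\]
The quantity to be bounded is at most $2\sigma$, and the last coordinate
gives $\ell(B_i)\le\Lambda+2\sigma$ for every $i$.  If $\sigma<p$, we are
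done.  Otherwise we try to decrease $\Phi$.

\emph{Choosing two bases.}
Take $i$ with $\|y_i\|_p=\sigma$, and write $J_j:=J(y_j)$.  Since
$\sum_jy_j=0$,
\[
 \sum_{j=1}^k\langle J_i-J_j,y_i-y_j\rangle
 \ge\sum_{j=1}^k\bigl(\sigma^2-\sigma\|y_j\|_p+\|y_j\|_p^2\bigr)
 \ge\tfrac34k\sigma^2 .
\]
Choose $j$ whose term on the left is at least $\frac34\sigma^2$.
Necessarily $j\ne i$.  Set
\[
 B:=B_i,\qquad A:=B_j,\qquad
 \lambda_e:=\frac{\langle J_i-J_j,W'(e)\rangle}{2\sigma},\qquad
 \kappa:=\frac p\sigma\le1 .
\]
Then $|\lambda_e|\le\ell_e$ and
$\lambda(B)-\lambda(A)\ge\frac38\sigma$.  Run the procedure of
Lemma~\ref{lem:imbalance}.

\emph{If an exchange is returned.}
Applying $X$ replaces $y_i,y_j$ by $y_i-z,y_j+z$, where
$z=W'(X\cap B)-W'(X\cap A)$ and $\|z\|_p\le\ell(X)$.  By
\eqref{eq:smooth}, the change in $\Phi$ is at most
\[
 -4\sigma\gain X+2p\,\ell(X)^2<-2p\,\ell(X)^2\le-2p/|E|^2 .
\]
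We apply $X$ and repeat.  Initially $\Phi\le4kr^2$, so there are
polynomially many repetitions.

\emph{If the procedure fails.}
Here $L\le2+2\Lambda+4\sigma\le4(\Lambda+\sigma)$ and
$L/\kappa\le2(\Lambda+\sigma)^2$.  Inequality \eqref{eq:imbalance} therefore
gives
\[
 \sigma^2\le C_3\,p\,(\Lambda+\sigma)\ln^3(\Lambda+\sigma).
\]
For $\sigma\le\Lambda$, this is the claimed bound.  For $\sigma>\Lambda$,
we have $p\le\sqrt\Lambda<\sqrt\sigma$ and hence
$\sqrt\sigma\le2C_3\ln^3(2\sigma)$.  Then $\sigma$ is bounded by an absolute
constant, and the claim again follows.
\end{proof}

\begin{corollary}[Balancing weights and sets]
\label{cor:sets}
Let $w_1,\ldots,w_N:E\to[-1,1]$, put $p:=\max\{2,\ln N\}$, and let
$\Lambda\ge p^2+\frac1k\sum_e\max_j|w_j(e)|$.  A partition with
\[
 \max_{i,j}|w_j(B_i)-w_j(E)/k|\le3C\sqrt{p\Lambda}\,\ln^{3/2}\Lambda
\]
can be computed in polynomial time.  For $2\le N\le2^{\sqrt r}$, this error
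can be made $O(\sqrt{r\ln N}\ln^{3/2}(2r))$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:vectors} to $W(e):=\frac13(w_j(e))_j$.  Since
$N^{1/p}<3$, we have $\|W(e)\|_p\le\max_j|w_j(e)|$.  For the last claim,
$|E|=kr$ and $p^2\le r+4$ allow the choice $\Lambda=2r+4$.
\end{proof}

The usual Hadamard example shows that the exponent $1/2$ is optimal.

\begin{proposition}[Lower bound]
\label{prop:lower}
If $r$ is a power of two, there are a matroid of rank $r$ on $2r$ elements
and $r$ sets such that every partition into two bases has
$\bigl||B_1\cap S_j|-|S_j|/2\bigr|\ge\sqrt r/2$ for some $j$.
\end{proposition}

\begin{proof}
Take the direct sum of $r$ parallel pairs $\{a_t,b_t\}$ and a Hadamard
matrix $H$ of order $r$.  Let $S_j$ contain $a_t$ if $H_{jt}=1$, and $b_t$
otherwise.  Encode a partition by $\xi\in\{\pm1\}^r$, with $\xi_t=1$ when
$a_t\in B_1$.  Then $|B_1\cap S_j|-|B_2\cap S_j|=(H\xi)_j$, and
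$\|H\xi\|_2^2=r^2$.
\end{proof}

\subsection{Second moments}

\begin{theorem}[Variance bound]
\label{thm:variance}
There is a probability distribution on partitions such that
\[
 \mathbb E\sum_{i=1}^k\bigl(w(B_i)-w(E)/k\bigr)^2
 \le C\ln^3(2r)\,\|w\|_2^2\qquad(w\in\R^E).
\]
\end{theorem}

\begin{proof}
First fix $W:E\to\R^N$, and put $y_i:=W(B_i)-W(E)/k$.  Choose a partition
minimizing $\sum_i\|y_i\|_2^2$.  We claim that any two of its parts $A,B$
satisfy
\begin{equation}
\label{eq:pair}
 \|W(B)-W(A)\|_2^2\le C\ln^3(2r)\sum_{e\in A\cup B}\|W(e)\|_2^2 .
\end{equation}
We may assume that the last sum is positive and scale it to one.  Then
$\sigma:=\|W(B)-W(A)\|_2\le\sqrt{2r}$, and we may assume $\sigma>1$.  Set
\[
 \lambda_e:=\frac{\langle W(B)-W(A),W(e)\rangle}{\sigma},\qquad
 \ell_e:=\max\bigl\{\|W(e)\|_2,(2r)^{-1/2}\bigr\},\qquad
 \kappa:=\frac1\sigma .
\]
An exchange $X$ preserves $W(A)+W(B)$.  By minimality and the parallelogram
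identity, it cannot decrease $\|W(B)-W(A)\|_2^2$.  The new value is at most
$\sigma^2-4\sigma\gain X+4\ell(X)^2$, so $\gain X\le\kappa\,\ell(X)^2$.
The procedure of Lemma~\ref{lem:imbalance} must therefore fail.  Since
$\sum_e\ell_e^2\le2$, the first inequality in \eqref{eq:imbalance} gives
$\sigma\le2C_1\sigma^{-1}\ln^3(8r\sigma)$.  This proves \eqref{eq:pair}.
Summing over pairs and using $\sum_iy_i=0$ yields
\begin{equation}
\label{eq:total}
 \sum_i\|y_i\|_2^2=\frac1k\sum_{i<j}\|y_i-y_j\|_2^2
 \le C\ln^3(2r)\sum_{e\in E}\|W(e)\|_2^2 .
\end{equation}

Now associate with each partition the matrix
$G:=\sum_i(\1_{B_i}-\frac1k\1)(\1_{B_i}-\frac1k\1)^{\mathsf T}$.  Every
positive semidefinite matrix $P$ of trace one is the Gram matrix of vectors
$W(e)$ with $\sum_e\|W(e)\|_2^2=1$.  By \eqref{eq:total}, some partition has
$\operatorname{tr}(PG)\le C\ln^3(2r)$.  The minimax theorem gives one
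distribution with $\operatorname{tr}(P\,\mathbb EG)\le C\ln^3(2r)$ for all
such $P$.  For $w\ne0$, take $P=ww^{\mathsf T}/\|w\|_2^2$.
\end{proof}

\begin{remark}[Optimality]
Every matrix $G$ has trace $(1-1/k)|E|$.  Thus, for every matroid, the
factor $C\ln^3(2r)$ cannot be replaced by a number below $1-1/k$.  The
latter value is attained by assigning elements independently and uniformly,
without regard to the matroid.
\end{remark}

\section{Envy under Matroid Constraints}
\label{sec:envy}

In this section $k=n$, and bundles are bases as explained in
Section~\ref{sec:model}.

\subsection{Almost envy-free allocations}

\begin{theorem}[Near envy-freeness]
\label{thm:envy}
For $0<\varepsilon<1$, a complete $(1-\varepsilon)$-EF$c$ allocation with
$c=O(n\varepsilon^{-2}\ln^4(2n/\varepsilon))$ can be computed in polynomial
time.  The guarantee survives any permutation of the bundles.
\end{theorem}

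\begin{proof}
Let $q:=\lceil C_4n\varepsilon^{-2}\ln^4(2n/\varepsilon)\rceil$, with $C_4$
sufficiently large, and put $c:=2q$.  If $r\le q$, any complete allocation
works.  Otherwise let $H_i$ consist of the $nq$ goods most valuable to
agent $i$, and let $t_i$ be the least value among them.  If $t_i>0$, define
\[
 u_i(e):=\min\{v_i(e),t_i\},\qquad w_i(e):=\frac{nq\,u_i(e)}{u_i(E)} .
\]
Since $u_i(E)\ge nq\,t_i$, the function $w_i$ takes values in $[0,1]$.

Apply Corollary~\ref{cor:sets} to the functions $\1_{H_i}$ and $w_i$.  There
are at most $2n$ of them and each has total $nq$, so we may take
$\Lambda=O(nq)$.  The resulting error is
\[
 O\bigl(\sqrt{nq\ln(2n)}\,\ln^{3/2}(2nq)\bigr),
\]
which is at most $\varepsilon q/2$ by the choice of $q$.  In particular,
$|B_j\cap H_i|\le2q$ for all $i,j$.

We remove $T:=B_j\cap H_i$ from $B_j$.  If $t_i=0$, the remainder has no
value to agent $i$.  If $t_i>0$, then $v_i=u_i$ outside $H_i$.  For every
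bundle $B_h$ we obtain
\[
 v_i(B_j\setminus T)\le u_i(B_j)\le(1+\varepsilon/2)\frac{u_i(E)}n,
 \qquad
 v_i(B_h)\ge u_i(B_h)\ge(1-\varepsilon/2)\frac{u_i(E)}n .
\]
The ratio $(1-\varepsilon/2)/(1+\varepsilon/2)$ is at least $1-\varepsilon$.
\end{proof}

\subsection{Maximum Nash welfare}

The bounds in this subsection are independent of the number of agents.

\begin{theorem}[Nash welfare for arbitrary matroids]
\label{thm:nash}
Let $(B_1,\ldots,B_n)$ be a complete allocation of maximum Nash welfare.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item The allocation is $1/3$-EF1.
\item If $v_i(B_i)>0$ and $\mu:=\max_{e\in B_j}v_i(e)/v_i(B_i)>0$, then
\[
 v_i(B_j)\le\bigl(2+C\mu\ln^3(2+1/\mu)\bigr)\,v_i(B_i).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $i\ne j$, and write $A:=B_i$ and $B:=B_j$.

\emph{Zero utilities.}
Suppose $v_i(A)=0$ and two goods of $B$ have positive value for $i$.  One of
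them, say $b$, can be removed so that $v_j(B-b)>0$ whenever $v_j(B)>0$.
Theorem~\ref{thm:greene}(i) with $V=\{b\}$ then increases the number of
agents with positive utility.  This is impossible, so (i) holds for the
pair when $v_i(A)=0$.  If $v_i(A)>0$ and $v_j(B)=0$, then
$v_i(B)\le v_i(A)$, since otherwise swapping the bundles is an improvement.
We may therefore assume that both utilities are positive.

\emph{Optimality conditions.}
Put $f:=v_i/v_i(A)$ and $g:=v_j/v_j(B)$.  Let $U\cup V$ be an exchange with
$U\subseteq A$, $V\subseteq B$, and $\gamma:=g(V)<1$.  It multiplies the
utility of $i$ by $1+f(V)-f(U)$ and that of $j$ by at least $1-\gamma$.
Hence
\begin{equation}
\label{eq:nash}
 f(V)-f(U)\le\frac{\gamma}{1-\gamma}.
\end{equation}
By Theorem~\ref{thm:greene}(i), every $V\subseteq B$ occurs in some
exchange.  As $f(U)\le1$,
\begin{equation}
\label{eq:one}
 f(V)\le\frac1{1-\gamma}\qquad\text{whenever }\gamma=g(V)<1 .
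\end{equation}
Adding \eqref{eq:nash} for an exchange and for its complement gives
\begin{equation}
\label{eq:two}
 f(B)\le\frac1{\gamma(1-\gamma)}-1
 \qquad\text{whenever }0<\gamma=g(V)<1 .
\end{equation}

\emph{Proof of \textnormal{(i)}.}
Order $B$ by nonincreasing ratio $f/g$, with the goods having $g=0$ first.
Let $V$ be the longest initial segment with $g(V)\le1/2$, let $b$ be the
next good, and put $t:=g(b)>0$.  We show that $f(B-b)\le3$.

If $t\ge1/3$, apply \eqref{eq:one} to $B-b$.  Suppose next that $t<1/3$ and
$f(b)\le2t$.  The goods after $b$ have total $g$-value below $1/2$ and
ratio at most two, so their total $f$-value is at most one.  Also
$f(V)\le2$ by \eqref{eq:one}.  Finally, suppose that $t<1/3$ and $f(b)>2t$.
One of $g(V)$ and $g(V+b)$ lies within $t/2$ of $1/2$.  By \eqref{eq:two},
\[
 f(B)\le\frac4{1-t^2}-1=3+\frac{4t^2}{1-t^2}\le3+2t<3+f(b).
\]

\emph{Proof of \textnormal{(ii)}.}
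Part (i) gives $f(B)\le3+\mu$, which suffices when $\mu>1/16$.  Let
$\mu\le1/16$ and $\kappa:=16\mu$.  For $a\in A$ and $b\in B$, define
\begin{align*}
 \lambda_a&:=\min\{f(a)/\mu,1\},&
 \ell_a&:=\max\{\lambda_a,1/(2r)\},\\
 \lambda_b&:=\max\{f(b)-g(b),0\}/\mu,&
 \ell_b&:=\max\{f(b)/\mu,1/(2r)\}.
\end{align*}
Then $0\le\lambda_e\le\ell_e\le1$ and $L\le6/\mu$, and
\begin{equation}
\label{eq:nash-imbalance}
 \mu\bigl(\lambda(B)-\lambda(A)\bigr)\ge f(B)-2 .
\end{equation}

Let $X=U\cup V$ be a nonempty monotone exchange, and put $\gamma:=g(V)$.
Monotonicity gives $\lambda_b>0$ on $V$ and $\lambda_a<1$ on $U$, so neither
truncation affects $X$.  Thus
\[
 \mu\gain X=f(V)-f(U)-\gamma,\qquad \gamma\le f(V)\le\mu\,\ell(X).
\]
For $\gamma\le1/2$, inequality \eqref{eq:nash} bounds $\mu\gain X$ by
$2\gamma^2$.  For $\gamma>1/2$, we have
$\mu\gain X\le f(B)\le4\le16\gamma^2$.  In both cases
$\gain X\le\kappa\,\ell(X)^2$.

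The procedure of Lemma~\ref{lem:imbalance} therefore fails.  Since
$\kappa L\le96$ and $L/\kappa\le1/\mu^2$, inequality \eqref{eq:imbalance}
gives $\lambda(B)-\lambda(A)=O(\ln^3(1/\mu))$.  Now use
\eqref{eq:nash-imbalance}.
\end{proof}

In a base-orderable matroid, two bases can be matched up by single swaps.
The next example removes the most profitable of those swaps.

\begin{proposition}[The factor $1/2$ fails]
\label{prop:example}
There is an instance with two agents and twelve goods in which no complete
allocation of maximum Nash welfare is $1/2$-EF1.
\end{proposition}

\begin{proof}
Let $a_1,\ldots,a_4$ be the unit vectors of $\mathbb Q^4$, and put
\[
 b_t:=a_t+a_4\quad(t=1,2,3),\qquad b_4:=a_1+a_2+a_3+2a_4 .
\]
The sets $A=\{a_1,\ldots,a_4\}$ and $B=\{b_1,\ldots,b_4\}$ are bases, since
$a_4=b_1+b_2+b_3-b_4$.  For $t,u\le3$, the pair $\{a_u,b_t\}$ is not an
exchange.  Indeed, $A-a_u+b_t$ is a basis only for $u=t$, and $B-b_t+a_t$
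is dependent because $b_4=a_t+(b_1+b_2+b_3-b_t)$.

Take the direct sum of this vector matroid with two parallel pairs.  The
valuations are as follows.
\[
\begin{array}{c|ccccc}
 &a_1,a_2,a_3&a_4&b_1,b_2,b_3&b_4&\text{each added good}\\ \hline
 v_1&0&10&29&19&25\\
 v_2&0&0&1&1&0
\end{array}
\]
In a complete allocation, each agent receives one good from each parallel
pair.  Giving $A$ to agent 1 and $B$ to agent 2 yields utilities $60$ and
$4$, with product $240$.

Any other division of $A\cup B$ arises from an exchange that moves $m\ge1$
goods of $B$ to agent 1.  If $m=1$, the exchange uses $a_4$ or $b_4$.
Agent 1 then gains at most $19$, and the product is at most
$79\cdot3=237$.  For $m=2$ the product is at most $118\cdot2=236$, and for
$m=3$ it is at most $147$.  For $m=4$, agent 2 has utility zero.

Thus every complete allocation of maximum Nash welfare gives $A$ to agent~1.
She values the other bundle at $156$, and at no less than $127$ after
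removing one good.  Her own utility is $60<127/2$.
\end{proof}

\section{Open Problems}
\label{sec:open}

Two sharper forms of our results remain open.

\subsection{A fixed number of sets}

Proposition~\ref{prop:lower} needs a growing number of sets.
\emph{For a fixed number of sets, is the discrepancy bounded independently
of the rank?}  Our analysis bounds the effect of an exchange by the sum of
the norms of its elements and so ignores all cancellation.  A bound well
below $\sqrt r$ would have to exploit cancellation.  We also do not know
whether the logarithmic factor in Theorem~\ref{thm:variance} is necessary.

\subsection{Exact envy-freeness up to one good}

Theorem~\ref{thm:envy} relaxes both the factor and the number of removed
goods.  \emph{Does a complete EF$c$ allocation always exist for some $c$
depending only on $n$?}  A positive answer to the preceding question for
real weights would imply this.  For maximum Nash welfare,
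Theorem~\ref{thm:nash} and Proposition~\ref{prop:example} place the best
EF1 factor between $1/3$ and $60/127$.  Its exact value is unknown.

\end{document}
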